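\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title{Shortest-Path Separators for Minor-Free Graphs\\ in Near-Linear Time via Vertex Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abraham and Gavoille showed that a $K_h$-minor-free graph with edge lengths can be cut in half by successively deleting a bounded number of shortest paths. Their construction starts from the Robertson--Seymour decomposition and inherits the cost of computing it. We find such paths without computing the decomposition or any embedding. Our algorithm adapts the learning game with early termination that Le and Spalding-Jamieson~\cite{LS26} introduced for balanced vertex separators. We obtain:
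\begin{enumerate}
\item a balanced separator made of $h^{O(1)}$ shortest paths, in deterministic time $h^{O(1)}n\log n$. The fastest earlier route takes $n^{1+o(1)}$ time for fixed $h$, and the only earlier route with polynomial dependence on $h$ is randomized and takes time a large polynomial in $n$.
\item $(1+\varepsilon)$-approximate distance labels for undirected $K_h$-minor-free graphs, with near-linear construction time and polynomial dependence on $h$.
\end{enumerate}

\paragraph{AI Disclosure.} This paper, including its proofs, was produced by an AI model.
\end{abstract}

\section{Introduction}

Many algorithms for distances in a graph need a separator that consists of a few shortest paths. Such a separator may have linearly many vertices, but the distances from any vertex to it have a short approximate description.

\paragraph{Separators made of shortest paths.} Given a rooted spanning tree of a planar graph, one can find in linear time three root paths that form a balanced separator~\cite{LT79,Tho04}. This fact underlies the approximate distance oracles of Thorup~\cite{Tho04} and Klein~\cite{Kle02}. It fails for minor-free graphs: in a grid with an added universal vertex, every shortest path has at most three vertices. Abraham and Gavoille~\cite{AG06} repaired the statement by deleting the paths in stages.

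Let $G$ have nonnegative edge lengths and nonnegative vertex weights $\mu$. A \emph{$p$-path separator} is a sequence of vertex sets $P_1,P_2,\ldots$ with three properties. Each $P_i$ is a union of shortest paths of $G-\bigcup_{j<i}P_j$. At most $p$ paths are used in total. Every component of $G-\bigcup_iP_i$ has weight at most $\mu(G)/2$.

\begin{theorem}[Abraham and Gavoille~\cite{AG06}]
There is a function $f$ such that every $K_h$-minor-free graph has an $f(h)$-path separator.
\end{theorem}

This theorem carries distance labels, routing schemes and distance oracles from planar graphs to minor-free graphs~\cite{AG06,KKS11}.

\paragraph{The cost of finding them.} The construction of~\cite{AG06} needs the decomposition of Robertson and Seymour~\cite{RS03} as its input. For fixed $h$, the time to compute this decomposition has dropped from polynomial~\cite{DHK05} to quadratic~\cite{GKR13}, and very recently to $n^{1+o(1)}$ in work of Hajiaghayi and JafariRaviz~\cite{HJ26}. Gorsky, Seweryn and Wiederrecht~\cite{GSW25} made its parameters polynomial in $h$, with algorithms that are far from linear in $n$.

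Le and Wulff-Nilsen~\cite{LW24} list shortest-path separators among the main tools for fast planar algorithms. They identify the running time of the decomposition and its dependence on $h$ as the two obstacles to using such tools on minor-free graphs. For separators with $O(\sqrt n)$ vertices, both obstacles are now gone~\cite{BKLLM26,LS26}. For path separators, we know of a decomposition-free method only for a relaxed notion, in which whole neighborhoods of approximately shortest paths are deleted~\cite{DGHSW25}.

\begin{question}\label{q}
Can an $h^{O(1)}$-path separator of a $K_h$-minor-free graph be found in $h^{O(1)}n\log^{O(1)}n$ time?
\end{question}

\subsection{Our results}

We answer Question~\ref{q} positively.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex $K_h$-minor-free graph with nonnegative edge lengths and vertex weights. A deterministic algorithm finds an $h^{O(1)}$-path separator of $G$ in $h^{O(1)}n\log n$ time.
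\end{theorem}

\begin{corollary}\label{cor:labels}
Suppose also that the edge lengths are integers in $[1,\Delta]$, and let $0<\varepsilon\le1$. In time $h^{O(1)}\varepsilon^{-1}n\log^2n\log(n\Delta)$ one can give every vertex a label of $h^{O(1)}\varepsilon^{-1}\log n\log(n\Delta)$ words, so that the labels of two vertices determine their distance within a factor of $1+\varepsilon$.
\end{corollary}

To our knowledge, \cref{thm:main} is the first $n\log^{O(1)}n$ bound even for an arbitrary fixed $h$; see \cref{tab}. The algorithm uses only shortest paths, graph searches and augmenting paths. The structure theorem is still used in the analysis, so the exponent of $h$ is inherited from~\cite{GSW25} and is very large. We do not know whether the factor $\log n$ can be removed.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Year & Reference & Paths & Running time\\
\midrule
2006 & \cite{AG06} with \cite{DHK05} & $f(h)$ & $n^{f(h)}$\\
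2013 & \cite{AG06} with \cite{GKR13} & $f(h)$ & $f(h)\,n^2$\\
2025 & \cite{AG06} with \cite{GSW25} & $h^{O(1)}$ & $2^{h^{O(1)}}n^4\log n$, or $(h+n)^{O(1)}$ randomized\\
2026 & \cite{AG06} with \cite{HJ26} & $f(h)$ & $f(h)\,n^{1+o(1)}$\\
\multicolumn{2}{l}{\textbf{This paper}} & $h^{O(1)}$ & $h^{O(1)}n\log n$\\
\bottomrule
\end{tabular}
\caption{Path separators of $K_h$-minor-free graphs. The earlier rows give the time to compute the decomposition. Each $f$ is some function of $h$ alone.}
\label{tab}
\end{table}

\subsection{Technical overview}

Le and Spalding-Jamieson~\cite{LS26} search for a separator by playing an online learning game. Follow the Regularized Leader (FTRL) turns the vectors accumulated so far into vertex weights. Each round either stops with a separator or supplies one more vector, and the excluded minor is what limits the length of the game. We keep this design, along with their notion of the \emph{load} of a vertex in a rooted tree: the probability that it lies on the root path of a random terminal. Their weights choose the tree. Our tree is dictated by the edge lengths, so our weights choose the distribution of the terminal.

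\paragraph{Step 1: A hidden solution.} The structure theorem gives a small set $Z$ of apex vertices such that, for every spanning tree, a few root paths together with the subtrees below $Z$ form a balanced separator. The algorithm knows neither $Z$ nor the ends of these paths. It makes progress if it cuts off some weight, and also if it happens to delete a vertex of $Z$.

\paragraph{Step 2: Learning the hidden vertices.} Each round removes the vertices of high load, which lie on a few root paths, and contracts the remaining subtrees. If no apex was removed, the subtrees containing hidden vertices form a small cut of the contracted graph. We greedily pack disjoint small cuts, called \emph{rings}. A maximal packing must use a subtree with a hidden vertex, so if the packing is small we double the weights in all of it. After $h^{O(1)}\log n$ such rounds, some apex must have had high load in many of them.

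\paragraph{Step 3: Early termination.} If there are many disjoint rings, we learn nothing about the hidden vertices, and we build a separator directly. We start with the subtrees of one ring and repeatedly trade their leaves for a minimum cut. A topological argument shows that for some ring all these cuts are small. Each trade halves the number of leaves, which alone would cost a factor $\log n$ in the number of paths. We avoid it by showing that many leaves surviving $h$ passes would yield a $K_{h,h}$ minor.

\paragraph{Other ingredients.} The doubling analysis follows Clarkson~\cite{Cla95} and Br\"onnimann and Goodrich~\cite{BG95}. Splitting a spanning tree into clusters and running flows between them goes back to Reed~\cite{Ree92} and Fomin et al.~\cite{FLSPW18}. Removing leaf paths in passes is in the spirit of tree contraction~\cite{MR85}. Part~(b) of \cref{lem:structure} is a variant of arguments in~\cite{AG06,Gro03,DMW17}.

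\section{Preliminaries}

Input graphs are simple and undirected, and $h\ge5$. A $K_h$-minor-free graph on $n$ vertices has $O(h\sqrt{\log h}\,n)$ edges~\cite{Kos84}. In a minor model of $K_{3,s}$, we call the three branch sets on one side \emph{hubs} and the other $s$ branch sets \emph{spokes}.

Let $T$ be a rooted tree or forest. We write $T_v$ for the subtree rooted at $v$. A \emph{root path} joins a vertex to its root, and a \emph{vertical path} is a subpath of a root path, possibly a single vertex. Vertical paths of a shortest-path tree are shortest paths.

We use the following standard \emph{splitting fact}. From a tree with total node weight $w$ one can remove at most $j$ nodes so that every remaining subtree has weight at most $w/(j+1)$. Hence every tree decomposition of a graph of weight $w$ has at most $j$ bags whose removal leaves components of weight at most $w/(j+1)$.

The \emph{torso} of a bag is the graph it induces, with its intersection with each adjacent bag turned into a clique. We state the structure theorem in the language of tree decompositions.

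\begin{theorem}[{\cite{RS03}; polynomial bounds from \cite[Theorem~1.1]{GSW25}}]\label{thm:gmst}
There is $k_0=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition in which adjacent bags share at most $k_0$ vertices, and every torso has the following form. After deleting at most $k_0$ \emph{apices}, it equals $\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_p$ with $p\le k_0$, where $\Gamma_0$ is embedded in a surface of Euler genus at most $k_0$ and the \emph{vortices} $\Gamma_1,\dots,\Gamma_p$ are pairwise disjoint. Each vortex meets $\Gamma_0$ in \emph{boundary vertices} $u_1,\dots,u_q$, which lie in this order around an empty disc of its own. It has a path decomposition $B_1,\dots,B_q$ with $u_j\in B_j$ and $|B_j|\le k_0$ for all $j$.
\end{theorem}

\section{Path Separators from Follow the Regularized Leader}

\subsection{Two tools}

The next lemma contains everything we need from \cref{thm:gmst}. Its objects are never computed. We postpone its proof to \cref{sec:structure}.

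\begin{lemma}\label{lem:structure}
There is an integer $\kappa=h^{O(1)}$, $\kappa\ge2$, such that every $K_h$-minor-free graph $G$ has a tree decomposition in which every bag $\beta$ has subsets $Z$ and $\Omega$ satisfying the following.
\begin{enumerate}
\item[(a)] $|Z|\le\kappa$, and every component of $G-\beta$ has at most $\kappa$ neighbors.
\item[(b)] Let $F$ be a rooted forest in $G-Z$ with at most one root outside $\Omega$. Give its vertices nonnegative weights of total $w$, and let $j\ge1$. There is a set $X$, covered by $j\kappa$ root paths of $F$, such that every component of $G[V(F)]-X$ that meets $\beta$ has weight at most $w/(j+1)$.
\item[(c)] $G-Z$ has no model of $K_{3,\kappa}$ in which every spoke meets $\beta$ and two hubs avoid $\Omega$.
\end{enumerate}
\end{lemma}

Now let $H$ be a connected $K_h$-minor-free graph with a rooted spanning tree $T$. A \emph{trunk} is a nonempty union $U$ of root paths. The components of $T-U$ are its \emph{twigs}; each has the form $T_v$. The \emph{twig graph} $H_U$ is obtained from $H-U$ by contracting every twig. We identify a set of twigs with the union of their vertex sets when convenient. For sets $A,B$ of twigs, an \emph{$(A,B)$-ring} is a set of at most $2\kappa$ twigs that meets every $A$--$B$ path of $H_U$. It may contain twigs of $A$ or $B$.

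Our second tool, proved in \cref{sec:rings}, is the rule for early termination.

\begin{theorem}\label{thm:rings}
There is $\rho=h^{O(1)}$ with the following property. Let $A,B$ be nonempty sets of twigs in one component of $H_U$. Given $\rho$ pairwise disjoint $(A,B)$-rings, an algorithm \textsc{RingCut} finds $h^{O(1)}$ vertical paths whose union meets every $A$--$B$ path of $H-U$. It runs in $h^{O(1)}|V(H)|$ time.
\end{theorem}

\subsection{The learning game}

Fix a connected $K_h$-minor-free graph $G$ with at most $n$ vertices and weight $W=\mu(G)>0$. In the decomposition of \cref{lem:structure}, choose a bag $\beta$ such that every component of $G-\beta$ has weight at most $W/2$, and let $Z$ be its set from the lemma. Let $H$ be any connected subgraph of $G$, with a rooted spanning tree $T$. Note that $Z$ does not depend on $H$ or $T$. Put $\delta=1/(20\kappa)$.

\begin{lemma}\label{lem:hidden}
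There is a set of at most $2\kappa$ \emph{hidden} vertices of $H$ with the following property. For every trunk $U$ disjoint from $Z$, deleting $U$ and the twigs that contain hidden vertices leaves components of weight at most $W/2$.
\end{lemma}
\begin{proof}
Obtain $F$ from $T$ by deleting $T_z$ for all $z\in Z\cap V(H)$. Apply \cref{lem:structure}(b) with $j=1$ to get at most $\kappa$ root paths. After their removal, every component of $G[V(F)]$ has weight at most $W/2$. This holds by (b) if the component meets $\beta$, and by the choice of $\beta$ otherwise.

Declare the lower ends of these paths and the vertices of $Z\cap V(H)$ hidden. A twig that meets a root path contains its lower end. A twig that meets $T_z$ contains $z$, because $z\notin U$. So the twigs without hidden vertices lie in $F$ and avoid the paths.
\end{proof}

\begin{lemma}\label{lem:clusters}
Suppose every twig has weight at most $\delta W$. In any component of $H_U$ one can find, in linear time, disjoint sets of twigs called \emph{clusters}, each of weight in $[\delta W,2\delta W)$, that miss less than $\delta W$ of its weight. Each cluster comes with a twig, its \emph{anchor}, such that the cluster and its anchor together are connected in $H_U$.
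\end{lemma}
\begin{proof}
Root a spanning tree of the component. While it has weight at least $\delta W$, take a deepest node $y$ whose subtree has weight at least $\delta W$. If the subtrees of the children of $y$ together weigh at least $\delta W$, remove a minimal collection of them that does. Otherwise remove the whole subtree of $y$. The removed set is a cluster with anchor $y$. One post-order traversal performs all these steps.
\end{proof}

\paragraph{The algorithm.} In round $t$ the learner plays a distribution $x_t$ on $V(H)$. The adversary then either stops the game or marks some twigs. Let $q_t[v]$ count the earlier rounds in which $v$ lay in a marked twig. FTRL with the entropy regularizer maximizes $\langle q_t,x\rangle-\sum_vx[v]\log_2x[v]$, which gives $x_t[v]\propto2^{q_t[v]}$. The load of $v$ is $x_t(T_v)$. \Cref{alg:game} uses the parameters
\[
K=\frac1\delta+\frac{2\kappa\rho}{\delta^2},\qquad \eta=\frac1{8\kappa K},\qquad N=16\kappa\left(\lfloor\log_2n\rfloor+1\right).
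\]

\begin{algorithm}[ht]
\caption{\textsc{Tree-FTRL}$(H,T)$}\label{alg:game}
\begin{algorithmic}[1]
\State $q_1\gets\mathbf0$
\For{$t\gets1$ to $N$}
 \State $x_t[v]\gets2^{q_t[v]}/\sum_u2^{q_t[u]}$ for every $v\in V(H)$
 \State $U_t\gets\{v:\mu(T_v)>\delta W\text{ or }x_t(T_v)>\eta\}$
 \If{every component of $H-U_t$ has weight at most $3W/4$}
  \State \Return $U_t$\label{line:one}
 \EndIf
 \State apply \cref{lem:clusters} to the heaviest component of $H_{U_t}$, and mark the anchors
 \For{every two clusters $A,B$}
  \State greedily collect disjoint $(A,B)$-rings, until there are $\rho$ or none can be added
  \If{there are $\rho$ rings}
   \State \Return the union of $U_t$ and the paths found by \textsc{RingCut}\label{line:two}
  \EndIf
  \State mark all twigs of the collected rings
 \EndFor
 \State $q_{t+1}\gets q_t+{}$the indicator vector of the union of the twigs marked in this round
\EndFor
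\State \Return $\bar U=\{v:v\in U_t\text{ for at least }N/(2\kappa)\text{ values of }t\}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Progress]\label{lem:progress}
\textsc{Tree-FTRL} runs in $h^{O(1)}n\log n$ time and returns a union $S$ of $h^{O(1)}$ vertical paths of $T$. Either $S$ meets $Z$, or every component of $H-S$ has weight at most $\max\{3W/4,\ \mu(H)-\delta W\}$.
\end{lemma}
\begin{proof}
\emph{Number of paths.} Each $U_t$ is a trunk. It has at most $\lambda=1/\delta+1/\eta$ vertices that are pairwise incomparable in $T$, since such vertices have disjoint subtrees. So $U_t$ is a union of at most $\lambda$ root paths. The set $\bar U$ is closed under taking ancestors. Each of its leaves lies in at least $N/(2\kappa)$ sets $U_t$, and each $U_t$ contains at most $\lambda$ of these leaves. Hence $\bar U$ has at most $2\kappa\lambda$ leaves.

\emph{Early termination.} A return in line~\ref{line:one} is correct. After a return in line~\ref{line:two}, every component of $H-S$ misses $A$ or misses $B$, so it has weight at most $\mu(H)-\delta W$.

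\emph{A completed round with $U_t\cap Z=\varnothing$ marks a twig containing a hidden vertex.} We may assume that no anchor contains one. The clusters without hidden vertices have total weight more than
\[
3W/4-\delta W-2\kappa\cdot2\delta W\ge W/2.
\]
Delete from $H_{U_t}$ the twigs with hidden vertices. Each of these clusters stays inside one component, since its anchor survives. By \cref{lem:hidden}, two of them, $A$ and $B$, lie in different components. Thus the twigs with hidden vertices form an $(A,B)$-ring. It could not be added to the greedy collection, so it shares a twig with a collected ring. That twig is marked.

\emph{A completed game meets $Z$.} Let $\Phi_t=\sum_v2^{q_t[v]}$. There are at most $1/\delta$ clusters, so a round marks at most $K$ twigs. Each has $x_t$-mass at most $\eta$. Hence $\Phi_{t+1}\le(1+\frac1{8\kappa})\Phi_t$, and
\begin{equation}\label{eq:potential}
\log_2\Phi_{N+1}\le\log_2n+\frac{3N}{16\kappa}<\frac N{4\kappa}.
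\end{equation}
If $U_t$ avoided $Z$ in at least $N/2$ rounds, some hidden vertex $v$ would have $q_{N+1}[v]\ge N/(4\kappa)$, contradicting \eqref{eq:potential}. So $U_t$ meets $Z$ in more than $N/2$ rounds. As $|Z|\le\kappa$, some vertex of $Z$ belongs to $\bar U$.

\emph{Running time.} By \eqref{eq:potential}, the numbers $2^{q_t[v]}$ have $O(\log n)$ bits. To find a further ring, give the used twigs infinite capacity and the others capacity one, and run at most $2\kappa+1$ flow augmentations. Each round therefore takes $h^{O(1)}n$ time.
\end{proof}

\subsection{Proofs of \cref{thm:main} and \cref{cor:labels}}

\begin{proof}[Proof of \cref{thm:main}]
A \emph{phase} on a connected graph $G$ of weight $W$ does the following. While some component $H$ of the remaining graph has weight more than $3W/4$, compute a shortest-path tree $T$ of $H$ by Dijkstra's algorithm, and delete the output of \textsc{Tree-FTRL}$(H,T)$. The deleted paths are shortest paths of the remaining graph.

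The set $Z$ is fixed throughout the phase, so at most $\kappa$ iterations delete a vertex of $Z$. By \cref{lem:progress}, every other iteration ends the phase or lowers $\mu(H)$ by $\delta W$. Hence a phase has at most $\kappa+1/(4\delta)+1=6\kappa+1$ iterations.

As long as some component has more than half of the original weight, run a phase on it. There is at most one such component at any time, and $(3/4)^3<1/2$, so three phases suffice.
\end{proof}

\begin{proof}[Proof of \cref{cor:labels}]
We use portals as in~\cite{Tho04,Kle02}. Apply \cref{thm:main} recursively with unit weights. This gives pairs $(H,Q)$, where $Q$ is a shortest path of $H$, and every vertex lies in $H$ for $h^{O(1)}\log n$ pairs. For each pair and each power of two $1\le\alpha\le2n\Delta$, choose a maximal set of portals on $Q$ that are pairwise more than $\varepsilon\alpha/4$ apart. Run Dijkstra's algorithm in $H$ from each portal up to radius $2\alpha$, and store the portal and its distance at every vertex reached. As $Q$ is a shortest path, each vertex is reached $O(1/\varepsilon)$ times per pair and scale. The size and time bounds follow.

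To estimate the distance $d$ between $u\ne v$, take the least sum of stored distances to a common portal. This is never less than $d$. If $d$ is finite, consider the first stage that deletes a vertex of a fixed shortest $u$--$v$ path. For some pair $(H,Q)$ of that stage, the path lies in $H$ and meets $Q$. At the scale with $d\le\alpha<2d$, a portal near the meeting point gives a sum of at most $d+\varepsilon\alpha/2\le(1+\varepsilon)d$.
\end{proof}

\section{Computing a Few Paths from Many Rings}\label{sec:rings}

This section proves \cref{thm:rings}. We use the parameters
\begin{gather*}
k=4\kappa,\qquad s=k\kappa(\kappa+2),\qquad L=4k\left(\kappa+(6k\kappa)^2s\right),\qquad \Lambda=hL+h(2k+hL)^h,\\
I=h+\lfloor\log_2\Lambda\rfloor+1,\qquad R=4(IL+4k\kappa),\qquad \rho=2(R+2).
\end{gather*}
All of them except $\Lambda$ are polynomial in $h$.

\paragraph{Ordering the rings.} Let $\mathcal S$ be the union of the given rings. For a twig $y$, let $\varphi(y)$ be the least number of twigs of $\mathcal S$ on an $A$--$y$ path of $H_U$, counting both ends. Then $\varphi\ge\rho$ on $B$. For $1\le i\le\rho$, the $i$th \emph{layer} is $\{y\in\mathcal S:\varphi(y)=i\}$. Along a path, $\varphi$ rises by at most one per step, and only on entering $\mathcal S$. So every $A$--$B$ path meets every layer, and a path between two layers meets all layers between them.

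Since $|\mathcal S|\le2\kappa\rho$, at least half of the layers have at most $k$ twigs. Keep $R+2$ of these, in order, and call them $S_0,\dots,S_{R+1}$. They are found in linear time, and
\begin{equation}\label{eq:nested}
\text{for $i<j<l$, every $S_i$--$S_l$ path of $H-U$ meets $S_j$.}
\end{equation}
Obtain $J$ from $H-U$ by contracting each twig of $S_0$ to a \emph{source} and each twig of $S_{R+1}$ to a \emph{sink}. These at most $2k$ vertices are the \emph{terminals}. It suffices to separate the sources from the sinks by deleting non-terminals that form a few vertical paths.

\paragraph{Raking one layer.} Fix $r$ with $R/4<r\le3R/4$. We work with sets $Y\subseteq S_r$ that are closed under taking ancestors inside twigs. A \emph{leaf} of $Y$ is a vertex of $Y$ with no child in $Y$. The \emph{tail} of a leaf $w$ consists of the vertices $v\in Y$ for which $w$ is the only leaf in $T_v$. It is a vertical path. The vertices of $Y$ outside all tails form the \emph{core}. The core is closed under taking ancestors inside twigs, and it has at most half as many leaves as $Y$. If a twig contains at least two tails, its part of the core is connected and adjacent to each of them.

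\begin{algorithm}[ht]
\caption{\textsc{Rake}$(r)$}
\begin{algorithmic}[1]
\State $Y\gets S_r$, \quad $D\gets\varnothing$
\For{$i\gets1,2,\ldots$}
 \While{$Y$ has a leaf $w$ such that $(Y\setminus\{w\})\cup D$ separates sources from sinks}
  \State $Y\gets Y\setminus\{w\}$
 \EndWhile
 \State $Y_i\gets Y$, \quad $J_i\gets J-Y_i-D$
 \If{$Y_i=\varnothing$} \Return $D$ \EndIf
 \State from $J$, delete $D$ and the core of $Y_i$, and contract each tail of $Y_i$
 \State $D_i\gets$ a minimum set of non-terminals separating sources from sinks in this graph
 \If{$|D_i|\ge L$} \textbf{fail} \EndIf
 \State add the vertices and tails in $D_i$ to $D$, and set $Y\gets$ the core of $Y_i$
\EndFor
\end{algorithmic}
\end{algorithm}

The sets $Y$ and $D$ are always disjoint, and their union separates the sources from the sinks in $J$. This holds initially by \eqref{eq:nested}, and each step preserves it. The \emph{source side} and \emph{sink side} are the sets of vertices reachable from the sources and from the sinks in $J-Y-D$. A leaf can be removed exactly when it is not adjacent to both sides. Both sides only grow during the inner loop, so one post-order scan with two incremental searches implements it in linear time. In particular,
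\begin{equation}\label{eq:critical}
\text{every leaf of $Y_i$ is adjacent to both sides of $J_i$.}
\end{equation}
The cut $D_i$ needs at most $L$ augmentations. Thus a pass of the outer loop takes $h^{O(1)}|V(H)|$ time.

\begin{lemma}\label{lem:passes}
\textsc{Rake}$(r)$ returns or fails within $I$ passes.
\end{lemma}

\begin{lemma}\label{lem:succeeds}
For some $r$ with $R/4<r\le3R/4$, \textsc{Rake}$(r)$ does not fail.
\end{lemma}

\begin{proof}[Proof of \cref{thm:rings}]
Run \textsc{Rake}$(r)$ for every such $r$. One run succeeds by \cref{lem:succeeds}. By \cref{lem:passes}, it returns a union of fewer than $IL$ vertical paths, and all runs together make at most $RI$ passes.
\end{proof}

\subsection{Proof of \cref{lem:passes}}

The number of leaves at least halves in each pass, so it is enough to show that $Y_h$, if it is reached, has at most $\Lambda$ leaves. Suppose it has more. Let $D^*$ be the set $D$ at the start of pass $h$. It is a union of fewer than $hL$ vertical paths.

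Call a vertex a \emph{target} if it is a terminal, or if it was chosen in some $D_l$ with $l<h$ and lies outside $Y_l$. There are at most $2k+hL$ targets. For $j\le h$, every vertex of $D^*$ that belongs to $J_j$ is a target. Indeed, it was added in a pass $l\ge j$, and it lies outside $Y_j\supseteq Y_l$.

The subtrees $T_w$ of the leaves $w$ of $Y_h$ are disjoint, and a vertical path meets at most one of them. So more than $h(2k+hL)^h$ leaves $w$ have $T_w\cap D^*=\varnothing$. For each of them put $w_h=w$. For $i=h-1,\dots,1$, choose a leaf $w_i$ of $Y_i$ strictly below $w_{i+1}$; one exists because $w_{i+1}$ is in the core of $Y_i$. Let $P(w)$ be the tree path from $w_1$ to $w_h$. For $j\ge2$, the part of $P(w)$ strictly below $w_j$ lies in one component of $J_j$, which we call $C_j(w)$. The rest of $P(w)$ lies in $Y_j$.

By \eqref{eq:critical}, $w_j$ is adjacent to two components of $J_j$ that contain terminals. Choose one of them, different from $C_j(w)$ if $j\ge2$. In it, take a path from a neighbor of $w_j$ to a terminal, and stop it at its first target. Call the stopped path $Q_j(w)$. Only its last vertex can belong to $D^*$.

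By the pigeonhole principle, there is a set $\mathcal W$ of $h$ leaves such that, for every $j\le h$, all paths $Q_j(w)$ with $w\in\mathcal W$ end at the same target. Then $Q_j=\bigcup_{w\in\mathcal W}Q_j(w)$ is a connected subgraph of $J_j$. For $j\ge2$ it is therefore disjoint from $C_j(w)$ for every $w\in\mathcal W$.

We check that the sets $Q_1,\dots,Q_h$ and $P(w)$, $w\in\mathcal W$, are pairwise disjoint.
\begin{itemize}
\item The paths $P(w)$ lie in disjoint subtrees.
\item $Q_1$ avoids $Y_1\supseteq P(w)$. For $j\ge2$, $Q_j$ avoids $Y_j\cup C_j(w)\supseteq P(w)$.
\item Let $i<j$. The path $Q_i(w)$ starts at a neighbor of $w_i\in C_j(w)$. It avoids $Y_i\supseteq Y_j$, and it avoids $D^*$ except possibly at its last vertex. So all its vertices in $J_j$ lie in $C_j(w)$, and it is disjoint from $Q_j$.
\end{itemize}
Each $P(w)$ is adjacent to each $Q_j$ through $w_j$. Hence $J$ has a $K_{h,h}$ minor, and so a $K_h$ minor. This is impossible, since $J$ is a minor of $H$.\qed

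\subsection{Proof of \cref{lem:succeeds}}

We choose $r$, assume that \textsc{Rake}$(r)$ fails, and build a model forbidden by \cref{lem:structure}(c).

\paragraph{Step 1: Choosing the layer.} Apply \cref{lem:structure} to $H$. Put weight one on the top vertex of each twig of $S_1,\dots,S_R$, for a total of at most $kR$. By the splitting fact, we can select at most $4k$ bags whose removal leaves components of weight at most $R/4$. By (a), such a component has at most $4k\kappa$ neighbors. A twig that meets the component either lies inside it or contains one of its neighbors. So the component meets at most $R/4+4k\kappa<R$ of these twigs. Consequently, a path that meets all of $S_1,\dots,S_R$ meets a selected bag.

The sets $Z$ of the selected bags have at most $4k\kappa<R/2$ vertices in total. Choose $r$ in the allowed range so that $S_r$ avoids all of them.

Suppose \textsc{Rake}$(r)$ fails in pass $i$. From now on, $D$, the tails, the core and the two sides refer to that pass. By Menger's theorem, the contracted graph has $L$ source--sink paths whose interiors are disjoint and contain no terminals. Lift these interiors to paths of $H-U$ by walking along the contracted tails, and call the lifted paths \emph{columns}. Columns are disjoint and avoid $D$ and the core. Each tail meets at most one column.

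By \eqref{eq:nested}, every column meets all of $S_1,\dots,S_R$, and hence meets a selected bag. Fix a selected bag $\beta$ met by at least $L/(4k)$ columns, with its sets $Z$ and $\Omega$. Keep $(6k\kappa)^2s$ columns that meet $\beta$ and avoid $Z$.

\paragraph{Step 2: Two hubs that avoid $\Omega$.} Call a layer \emph{usable} if it avoids $D\cup Z$. By \cref{lem:passes}, $D$ meets fewer than $IL$ twigs. So more than $2k\kappa$ of the layers $S_1,\dots,S_{R/4}$ are usable. A \emph{row} is a twig of one of these usable layers that meets the source side. It is disjoint from $Y_i\cup D$, so it lies entirely on that side. The part of a column before its first vertex in $S_r$ is on the source side. By \eqref{eq:nested}, every column therefore meets a row in each of these usable layers. A \emph{piece} is a component of a row minus $\Omega$.

\medskip\noindent\emph{Claim. For an integer $\sigma\ge1$ and any $6k\kappa\sigma$ of the columns, some piece meets at least $\sigma$ of them.}\medskip

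Suppose not, and consider only these columns. Call a row \emph{grounded} if it meets $\Omega$. We build a rooted forest $F$ on the grounded rows and the columns that meet them.
\begin{itemize}
\item The roots are the vertices of $\Omega$ in grounded rows.
\item Each piece of a grounded row is a tree. Attach it by one edge to a root in the same row.
\item Attach each maximal subpath of a column outside the grounded rows, at one of its ends, to the neighboring vertex of that column.
\end{itemize}
A root path of $F$ meets only one grounded row. It meets at most $\sigma$ columns: at most $\sigma-1$ through its piece and one through its root.

Put weight one on one vertex of each column in $F$, and apply \cref{lem:structure}(b) with $j=2k$. The resulting set $X$ meets at most $2k\kappa$ grounded rows and at most $2k\kappa\sigma$ columns. So in one of our usable layers all grounded rows avoid $X$. Every other row of that layer is a single piece, so those rows meet at most $k\sigma$ columns in total. This leaves at least $3k\kappa\sigma$ columns that avoid $X$ and meet a grounded row of the layer. One such row meets at least $3\kappa\sigma$ of them. These columns lie in a single component of $H[V(F)]-X$. That component meets $\beta$ and has weight at least $3\kappa\sigma>6k\kappa\sigma/(2k+1)$. This contradicts (b) and proves the claim.

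By the claim, some piece $a$ on the source side meets $6k\kappa s$ columns. Apply the symmetric claim, for the sink side and the layers $S_{3R/4+1},\dots,S_R$, to these columns. We get a piece $b$ on the sink side and $s$ columns that meet both $a$ and $b$. Both pieces avoid $Z\cup\Omega$.

\paragraph{Step 3: The spokes and the third hub.} In each of these $s$ columns take a minimal $a$--$b$ subpath, and call its interior a \emph{link}. As $a$ and $b$ are on different sides, every link meets $Y_i$, and hence meets a tail.

Few links avoid $\beta$. To see this, fix $\kappa+1$ layers with indices in $(R/4,3R/4]$. By \eqref{eq:nested}, every link meets all of them. Suppose a link lies in a component $C$ of $H-\beta$. Then $C$ meets $\kappa+1$ twigs of the fixed layers. It has at most $\kappa$ neighbors, so it contains one of these twigs entirely. At most $k(\kappa+1)$ components do so. Each is met by at most $\kappa$ columns, because a column that meets both $C$ and $\beta$ contains a neighbor of $C$. Thus at least $s-k\kappa(\kappa+1)=k\kappa$ links meet $\beta$.

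For each of these links, pick a tail that it meets. Some twig of $S_r$ contains $\kappa$ of the picked tails. Let $c$ be the part of the core in this twig, and let the spokes be the unions of these $\kappa$ tails with their links. The spokes are disjoint, they meet $\beta$, and each is disjoint from and adjacent to $a$, $b$ and $c$. All these sets are connected and avoid $Z$, and $a$ and $b$ avoid $\Omega$. This contradicts \cref{lem:structure}(c).\qed

\section{Proof of \cref{lem:structure}}\label{sec:structure}

We first recall the tree--cotree argument~\cite{Epp03,DMW17}, in the form we need for an arbitrary spanning tree.

\begin{lemma}\label{lem:cotree}
A graph of Euler genus at most $g$ with a rooted spanning tree $F$ has a tree decomposition in which every bag is a union of at most $2g+3$ root paths.
\end{lemma}
\begin{proof}
Take a cellular embedding of Euler genus at most $g$. Add edges, allowing loops and parallel edges, until every face has length at most three. The duals of the edges outside $F$ form a connected graph on the faces; let $F^*$ be a spanning tree of it. By Euler's formula, at most $g$ edges are left over, meaning that they are neither in $F$ nor dual to an edge of $F^*$. Index the decomposition by $F^*$. The bag of a face consists of the root paths of its vertices and of the ends of all leftover edges. Every edge lies in a bag.

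If $F_v$ contains an end of a leftover edge, then $v$ is in every bag. Otherwise, $v$ is in the bags of exactly the faces incident with $F_v$. The boundary of a thin neighborhood of $F_v$ is a closed curve that visits exactly these faces. It crosses the parent edge of $v$ at most once, and all other edges it crosses are dual to edges of $F^*$. So these faces are connected in $F^*$.
\end{proof}

Take the decomposition from \cref{thm:gmst} and put $\kappa=(10k_0+3)(k_0+1)$. For a bag $\beta$, let $Z$ be its apices, $\Gamma$ its torso minus $Z$, and $\Omega$ the set of all vertices of its vortices. The neighborhood of a component of $G-\beta$ is a clique of the torso with at most $k_0$ vertices. This gives (a). It also shows that if $Q$ is connected in $G-Z$, then $Q\cap\beta$ is empty or connected in $\Gamma$. Note that every edge of $\Gamma$ with an end outside $\Omega$ belongs to $\Gamma_0$.

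Build a graph $\Sigma$ from $\Gamma_0$ as follows. In the disc of each vortex, draw the \emph{boundary path} $u_1u_2\cdots u_q$ and a new \emph{center} adjacent to all $u_j$. Then add a vertex $o$ adjacent to all centers. Adding an edge raises the Euler genus by at most two, so $\Sigma$ has Euler genus at most $3k_0$.

\paragraph{Part (b).} Let $V_0=V(F)\cap\beta$. We define a tree $F'$ rooted at $o$. The centers are children of $o$, and every boundary vertex is a child of its center. The parent of $v\in V_0\setminus\Omega$ is its nearest proper $F$-ancestor in $\beta$, which is a neighbor of $v$ in $\Gamma_0$. If there is no such ancestor, then $v$ is the exceptional root of $F$, or a neighbor of the component of $G-\beta$ containing that root. There are at most $k_0$ such vertices, and we attach them to $o$ by new edges.

The graph $\Sigma[V(F')]$ with these new edges has Euler genus at most $5k_0$. Apply \cref{lem:cotree} to it and $F'$. In every bag, replace each boundary vertex $u_j$ by $B_j$, and then keep only the vertices of $V_0$. This gives a tree decomposition of $\Gamma[V_0]$. Indeed, a vortex vertex lies in $B_j$ for an interval of indices $j$, and the corresponding $u_j$ are connected along the boundary path. Apart from $o$ and a center, a root path of $F'$ contains at most one boundary vertex, and its other vertices lie on one root path of $F$. So every new bag is covered by $(10k_0+3)(k_0+1)=\kappa$ root paths of $F$.

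Assign the weight of each vertex of $V_0$ to a node whose bag contains it. Assign the weight of each component of $G[V(F)]-\beta$ to a node whose bag contains its neighborhood in $V_0$, which is a clique. Choose at most $j$ nodes by the splitting fact, and let $X$ be the union of their bags. Let $Q$ be a component of $G[V(F)]-X$ that meets $\beta$. Then $Q\cap\beta$ is connected in $\Gamma[V_0]-X$, so all bags that meet it belong to one remaining subtree. All the weight of $Q$ was assigned to such bags. Hence $Q$ has weight at most $w/(j+1)$.

\paragraph{Part (c).} Suppose such a model exists, with hubs $a,b,c$, where $a$ and $b$ avoid $\Omega$. A hub inside a component of $G-\beta$ could be adjacent to at most $k_0$ spokes, so all hubs meet $\beta$. Intersecting the branch sets with $\beta$ gives a model of $K_{3,\kappa}$ in $\Gamma$. Shrink each spoke to the interior of an $a$--$b$ path, and extend $c$ through the discarded vertices so that it stays adjacent to the spoke. By Euler's formula, $\Sigma$ has no $K_{3,6k_0+3}$ minor. We count two kinds of spokes.

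First consider the spokes that avoid $\Omega$. If $c$ meets $\Omega$, replace it by $c\setminus\Omega$ together with all boundary vertices, all centers and $o$. In either case $c$ is now connected in $\Sigma$ and adjacent to these spokes. So there are at most $6k_0+2$ of them.

Now suppose that $\sigma$ spokes meet $\Omega$. Each of their $a$--$b$ paths contains a boundary vertex. In each path, replace every maximal run of vortex edges, say from $u_i$ to $u_j$, by the boundary path between $u_i$ and $u_j$. The run meets every bag from $B_i$ to $B_j$. So we obtain $\sigma$ walks in $\Sigma$ that use each boundary vertex in at most $k_0$ walks, and each other interior vertex in at most one. By Menger's theorem, the union of these walks contains at least $\sigma/k_0$ internally disjoint $a$--$b$ paths. Each contains a boundary vertex, since otherwise it would coincide with one of the original paths. They form a model in $\Sigma$ whose hubs are $a$, $b$, and the centers together with $o$. Hence $\sigma\le k_0(6k_0+2)$.

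In total there are at most $(k_0+1)(6k_0+2)<\kappa$ spokes, a contradiction.\qed

\end{document}
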